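\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\del}{\partial}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\Sol}{\mathcal{F}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title{Equivariant Chern Numbers and Flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the equivariant Chern numbers, and the tautological classes of
families, that are unchanged by flops. In every dimension and every degree they
are exactly the coefficients of the elliptic class. For the proof we show that
the relations among products of level one Eisenstein series, graded by the
number of factors, are generated by quadratic ones.
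\end{abstract}

\maketitle

\section{Introduction}

Two smooth projective varieties are $K$-equivalent if a third one maps
birationally onto both with the same relative canonical divisor. The simplest
example is the classical flop, which exchanges the two small resolutions of a
family of threefold nodes. Goresky and MacPherson asked which Chern numbers can
be defined for singular varieties compatibly with small resolutions. Such a
number must be unchanged by classical flops. Totaro \cite{T} proved that the
rational Chern numbers with this property are precisely those contained in the
complex elliptic genus of Krichever \cite{K} and H\"ohn \cite{H}. Wang
\cite{Wan} and Borisov and Libgober \cite{BL1} then showed that they are
preserved by every $K$-equivalence.

A Chern number of an $n$-fold uses a polynomial of degree $n$ in the Chern
roots. Polynomials of degree $d>n$ also give invariants, as soon as the variety
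carries a torus action or moves in a family. In the first case their integrals
are the equivariant Chern numbers. In the second they are the tautological, or
generalized Miller--Morita--Mumford, classes. Which of these are preserved by
flops?

The elliptic class supplies examples. Its change of variables formula holds for
cohomology classes \cite{BL2}, and Waelder \cite{Wae} proved an equivariant
version, which for toric varieties localizes to an identity among theta
functions. In the other direction, Weber \cite{Web} used localization to show
that the elliptic class is essentially the only \emph{multiplicative}
characteristic class invariant under the flop. This finds the zero set of a
certain system of cubic equations in the coefficients of a power series. To
find all invariant classes one needs the homogeneous ideal generated by those
equations, since any nilpotent in the quotient ring would give an invariant
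that multiplicative classes do not detect. Totaro's argument, which takes place
in the cobordism ring, does not see degrees $d>n$. To our knowledge the
question has remained open in every dimension $n\geq 3$.

In this paper we answer it, with rational coefficients, for all $n$ and $d$:
every invariant polynomial is a coefficient of the elliptic class. We also
count the invariant polynomials in each degree. The main tool is a family of
contraction operators which lower the dimension by one and preserve flop
invariance. On the elliptic class they act as multiplication by Eisenstein
series. On an arbitrary invariant class they satisfy the quadratic relations
that Eisenstein series satisfy. The problem thus becomes one about modular
forms, namely to show that these quadratic relations imply all the others. For
products of two series this follows from theorems of Rankin and
Eichler--Shimura. The essential case is that of three series, which we settle
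with the help of a $2$-adic argument.

The paper is arranged as follows. Section \ref{Class} defines the elliptic
class and states the main theorem. In section \ref{Local} we reduce the theorem
to a functional equation. Section \ref{Eis} treats products of Eisenstein
series. In section \ref{Solve} we introduce the contraction operators and solve
the equation. Section \ref{Count} gives the dimension formula and compares it
with Totaro's theorem. Two elementary lemmas are proved in the appendix.

\section{The Elliptic Class}\label{Class}

Varieties are complex and cohomology has rational coefficients. Let
$P\in\Q[x_1,\ldots,x_n]$ be symmetric and homogeneous of degree $d$. For a
vector bundle $V$ of rank $n$ we write $P(V)$ for the value of $P$ on the Chern
roots of $V$. If a torus $T$ acts on a smooth projective $n$-fold $X$, we
obtain the equivariant Chern number
$$\int_X P(TX)\in H_T^{2(d-n)}(pt).$$
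If $\pi:X\to B$ is a smooth morphism of smooth projective varieties, of
relative dimension $n$, we obtain the tautological class
$\pi_*P(T_\pi)\in H^{2(d-n)}(B)$.

A $K$-equivalence between $X$ and $X'$ is a smooth projective variety $W$ with
birational morphisms to $X$ and $X'$ such that $K_{W/X}=K_{W/X'}$. It is
equivariant if $T$ acts on the whole diagram, and it is over $B$ if the two
maps $W\to B$ agree.

Let $\sigma$, $\zeta=\sigma'/\sigma$ and $\wp=-\zeta'$ be the Weierstrass
functions. Then
$$\zeta(u)=\frac1u-\sum_{k=4,6,8,\ldots}G_ku^{k-1},$$
where $G_k$ is the Eisenstein series of weight $k$. The $G_k$ and the Taylor
coefficients of $\sigma$ lie in the ring of modular forms $M=\Q[G_4,G_6]$. Put
$R=M[\kappa]((z))$ and
$$\varphi(x)=e^{\kappa x}\,\frac{\sigma(x+z)}{\sigma(x)\sigma(z)}
\in x^{-1}R[[x]].$$
The \emph{elliptic class} is the multiplicative class
$\mathcal{E}=\prod_i x_i\varphi(x_i)$. We call $P$ \emph{elliptic} if it is the
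degree $d$ part of
$$\mu\Big(\prod_{i=1}^n x_i\varphi(x_i)\Big)$$
for some $\Q$-linear map $\mu:R\to\Q$, applied to the coefficients.

\begin{thm}\label{Main}
Let $d\geq n\geq 1$. The following conditions on $P$ are equivalent.

$(1)$ $P$ is elliptic.

$(2)$ The class $\pi_*P(T_\pi)$ is preserved by $K$-equivalences over $B$, for
every $B$.

$(3)$ The number $\int_XP(TX)$ is preserved by equivariant $K$-equivalences,
for every torus.

$(4)$ The number $\int_XP(TX)$ is preserved by torus-invariant classical flops
of smooth projective toric varieties.
\end{thm}

\begin{rmk}
For $d=n$ this is the theorem of Totaro, Wang and Borisov--Libgober. For $d<n$
all the integrals vanish. The new implication is $(4)\Rightarrow(1)$ for $d>n$.
Its proof does not use the case $d=n$.
\end{rmk}

We shall need two classical identities of Frobenius and Stickelberger; see
\cite[Chapter XX]{WW}. The first is
\begin{equation}\label{Add}
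\varphi(x_1)\varphi(x_2)=\varphi(x_1+x_2)
\big(\zeta(x_1)+\zeta(x_2)+\zeta(z)-\zeta(x_1+x_2+z)\big).
\end{equation}
The second states that for $x+y+w=0$,
\begin{equation}\label{FS}
\big(\zeta(x)+\zeta(y)+\zeta(w)\big)^2=\wp(x)+\wp(y)+\wp(w).
\end{equation}

\section{Localization and the Flop Equation}\label{Local}

\subsection{Invariance of Elliptic Polynomials}

We recall the change of variables formula \cite[\S 3]{BL2}. Let $\rho:W\to X$
be a birational morphism of smooth projective varieties such that $K_{W/X}$ has
simple normal crossing support. There is a class $\mathcal{E}ll(W,-K_{W/X})$,
depending only on $W$ and this divisor, whose push-forward under $\rho$ is the
two-variable elliptic class of $X$. Up to normalization, that class differs
from $\mathcal{E}(TX)$ by the exponential of a multiple of $c_1(X)$.

Let $X$ and $X'$ be $K$-equivalent over $B$. After blowing up $W$ we may assume
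normal crossings. Since $c_1(X)$ and $c_1(X')$ have the same pull-back to $W$,
the projection formula gives $\pi_*\mathcal{E}(TX)=\pi'_*\mathcal{E}(TX')$.
Dividing by the unit $\mathcal{E}(TB)$, we find
$\pi_*\mathcal{E}(T_\pi)=\pi'_*\mathcal{E}(T_{\pi'})$. This holds for all
lattices, all $\kappa$ and generic $z$, hence with coefficients in $R$.
Applying $\mu$ proves $(1)\Rightarrow(2)$.

The implication $(2)\Rightarrow(3)$ follows by taking for $B$ a product of
large projective spaces approximating $BT$. The implication
$(3)\Rightarrow(4)$ is trivial.

\subsection{The Flop Equation}

Let $V_n$ be the graded space of functions $f=P/(x_1\cdots x_n)$ with $P$ a
symmetric polynomial over $\Q$. For $n\geq3$ let $\Sol_n\subset V_n$ be the
space of solutions of
\begin{multline}\label{Flop}
f(t,y_1-t,y_2,s)+f(t-y_1,y_1+y_2-t,y_1,s)\\
=f(t,y_2-t,y_1,s)+f(t-y_2,y_1+y_2-t,y_2,s).
\end{multline}
Here and below, $s$ stands for the remaining variables. For $n=1,2$ we put
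$\Sol_n=V_n$.

\begin{prop}\label{Reduce}
If $d\geq n$ and $P$ satisfies condition $(4)$ of theorem \ref{Main}, then
$f=P/(x_1\cdots x_n)$ lies in $\Sol_n$.
\end{prop}

\begin{proof}
We may assume $n\geq3$. Let $Y\subset\Proj^4$ be the closure of the node
$\xi_0\xi_3=\xi_1\xi_2$. A three-dimensional torus $H$ acts on the node with
weights $t$, $y_1$, $y_2$, $y_1+y_2-t$. Let $Y_\pm$ be the two small
resolutions of $Y$, and consider the polynomial
$$\Psi(t,y_1,y_2;s)=\int_{Y_+}P(TY_+,s)-\int_{Y_-}P(TY_-,s)$$
of degree $d-3$. We evaluate it by the localization formula \cite{AB}, as in
\cite{Wae} and \cite{Web}. The fixed points off the exceptional curves cancel.
On $Y_+$ the other two are the origins of the charts
$(\xi_0,\xi_1/\xi_0,\xi_2)$ and $(\xi_0/\xi_1,\xi_3,\xi_1)$. On $Y_-$ the roles
of $\xi_1$ and $\xi_2$ are exchanged. Hence $\Psi$ is $\prod s_i$ times the
difference of the two sides of \eqref{Flop}, and we must show that $\Psi=0$.

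Let $\Psi_e$ be the part of $\Psi$ of degree $e$ in $(t,y_1,y_2)$. Exchanging
$y_1$ and $y_2$ changes the sign of $\Psi$, so $\Psi_0=0$.

By a \emph{toric pair} $(Z,L)$ we mean a smooth projective toric variety $Z$, a
torus $T$ acting on it through its big torus, and a $T$-equivariant line bundle
$L$. Take a toric pair of dimension $n-3$ and a vector $N\in\Z^3$. The bundles
$L^{N_1},L^{N_2},L^{N_3}$ define a principal $H$-bundle on $Z$. The associated
$Y_\pm$-bundles are smooth projective toric varieties related by a classical
flop, and $T$ acts on them through their big torus. Integrating along the
fibers, condition $(4)$ gives
$$\sum_e\int_Z c_1(L)^e\,\Psi_e(N;TZ)=0.$$
Replacing $L$ by its powers shows that each term vanishes. Since
$d-3\geq n-3$, lemma \ref{Test} of the appendix gives $\Psi_e(N;s)=0$ for
$e\geq1$. As $N$ is arbitrary, $\Psi=0$.
\end{proof}

\section{Products of Eisenstein Series}\label{Eis}

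\subsection{Definitions}

Throughout this section $x+y+w=0$. Let $\widehat W_m$ be the space of symmetric
Laurent polynomials $g(u_1,\ldots,u_m)$ over $\Q$ which are odd in each
variable, have at most a simple pole in each variable, and for $m\geq2$ satisfy
\begin{equation}\label{Three}
g(x,y,s)+g(y,w,s)+g(w,x,s)=h(x,s)+h(y,s)+h(w,s)
\end{equation}
for some $h$ polynomial in its first variable. The left side is unchanged when
$x,y,w$ all change sign, so we always take $h$ even in its first variable.
Setting $w=0$ then shows that $g$ determines $h$.

Let $W_m\subset\widehat W_m$ consist of those $g$ in which no variable occurs
with exponent $1$. The allowed exponents thus form the set
$$J=\{-1,3,5,7,\ldots\}.$$
We say that $g$ has \emph{weight} $k$ if it is homogeneous of degree $k-m$.
Weights are even and nonnegative. We write $W_{m,k}$ and $\widehat W_{m,k}$ for
the weight $k$ parts.

Let $M^\vee$ be the graded dual of $M$. By \eqref{FS}, the product
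$\zeta(u_1)\zeta(u_2)$ satisfies \eqref{Three} with the power series
$h=(\wp-\zeta^2)/2$. So there is a weight-preserving map
$$\varepsilon_m:M^\vee\to W_m,\qquad
\lambda\mapsto\lambda\big(\zeta(u_1)\cdots\zeta(u_m)\big).$$
The residue of $\varepsilon_m(\lambda)$ at $u_m=0$ is
$\varepsilon_{m-1}(\lambda)$.

\begin{thm}\label{Eisenstein}
The map $\varepsilon_m$ is surjective for all $m\geq0$, and bijective for
$m\geq2$.
\end{thm}

\begin{rmk}
Dually, every linear relation among products of exactly $m$ of the forms
$1,G_4,G_6,G_8,\ldots$ is obtained from the coefficients of \eqref{FS} by
multiplying with $m-2$ further factors and adding. The link between products of
two Eisenstein series and period polynomials, which gives the case $m=2$, is
well known \cite{KZ,Z,S}.
\end{rmk}

For even $k\geq4$ let $d_k=\dim M_k-1$ be the dimension of the space of cusp
forms. We use the following two theorems.

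\emph{Eichler--Shimura} (see \cite[\S 1.1]{KZ}). A period polynomial of weight
$k$ is a homogeneous polynomial $g$ of degree $k-2$ such that
$$g(x,y)+g(-y,x)=0,\qquad g(x,y)+g(y,w)+g(w,x)=0.$$
Those which are odd in each variable form a space of dimension $d_k$. Those
which are even in each variable form a space of dimension $d_k+1$.

\emph{Rankin} (\cite{R}, \cite[\S 1.4]{KZ}; see also \cite{Fu}). The space
$M_k$ is spanned by $G_k$ and the products $G_aG_b$ with $a+b=k$ and
$a,b\geq4$.

\subsection{Three Factors}

\begin{lem}\label{Upper}
For even $k\geq8$ we have $\dim\widehat W_{3,k}\leq d_k+d_{k-2}+3$.
\end{lem}

\begin{proof}
Let $g(x,y,s)\in\widehat W_{3,k}$. If $h=0$, then lemma \ref{Dyadic} of the
appendix shows that $xys\,g$ is constant, and so $g=0$. It therefore suffices
to bound the dimension of the space of functions $h$ that occur. Each $h(x,s)$
is homogeneous of degree $k-3$, even in $x$, and odd in $s$ with at most a
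simple pole.

Let $r(x,y)$ and $h_*(x)$ be the residues of $g$ and $h$ at $s=0$. A subscript
$1$ will denote the derivative in the first variable. Letting $w\to0$ in
\eqref{Three} gives
\begin{equation}\label{Diag}
g(x,x,s)=-2h(x,s)-h(0,s)-r_1(x,s).
\end{equation}
Taking the residue of \eqref{Three} at $s=0$ and applying $\del_x-\del_y$ gives
\begin{equation}\label{Res}
r_1(x,y)+r_1(x,w)-r_1(y,x)-r_1(y,w)=h_*'(x)-h_*'(y).
\end{equation}
Now put $s=x$ and $s=y$ in \eqref{Three} and subtract. The term $g(x,y,w)$
cancels, and we are left with
\begin{multline*}
g(x,x,y)+g(x,x,w)-g(y,y,x)-g(y,y,w)\\
=h(x,x)+h(y,x)+h(w,x)-h(x,y)-h(y,y)-h(w,y).
\end{multline*}
By \eqref{Diag} and \eqref{Res} this becomes
\begin{multline}\label{Cocycle}
h(x,y)-h(y,x)+2h(x,w)+h(w,x)-2h(y,w)-h(w,y)\\ =b(x)-b(y),
\end{multline}
where $b(x)=h(0,x)-h(x,x)-h_*'(x)$. Both $h_*$ and $b$ are multiples of a fixed
power of $x$. On a subspace of codimension at most two, $h$ is thus a
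polynomial and the right side of \eqref{Cocycle} vanishes. We show that this
subspace has dimension at most $d_{k-2}+d_k+1$.

On the plane $x+y+w=0$ consider the vector field
$$v_{xy}=h(x,y)\,\del_x+h(y,x)\,\del_y,$$
written in the coordinates $(x,y)$. Define $v_{yw}$ and $v_{wx}$ in the same
way from the coordinates $(y,w)$ and $(w,x)$. The left side of \eqref{Cocycle}
is the derivative of $x-y$ along $v_{xy}+v_{yw}+v_{wx}$. By cyclic symmetry
this sum also kills $y-w$, so it is zero.

The divergence of $v_{xy}$ and its determinant with the Euler field are
$$g^-=h_1(x,y)+h_1(y,x),\qquad g^+=y\,h(x,y)-x\,h(y,x).$$
Cyclic permutations preserve $dx\wedge dy$, so both satisfy the three-term
relation. The first is symmetric and odd in each variable. The second is
antisymmetric and even in each variable. Hence $g^-$ is an odd period
polynomial of weight $k-2$, and $g^+$ is an even one of weight $k$.

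If $g^+=0$, then $v_{xy}$ is the Euler field times a polynomial $q$ of degree
$k-4$, and $g^-=(k-2)q$. So $h\mapsto(g^-,g^+)$ is injective, and the
Eichler--Shimura theorem gives the bound.
\end{proof}

\begin{proof}[Proof of theorem \ref{Eisenstein}]
The cases $m=0,1$ hold because no $G_k$ is zero. For $m\geq2$, Rankin's theorem
says that $\varepsilon_m$ is injective. In weights $k=0,4,6$ the space
$W_{m,k}$ involves only one symmetrized monomial, and in weight $2$ it involves
none. So for $m=2,3$ it is enough to prove $\dim W_{m,k}\leq d_k+1$ when
$k\geq8$.

Let $m=2$. The elements of $\widehat W_{2,k}$ with no pole and with $h=0$ are
odd period polynomials, and they form a subspace of codimension at most two.
Thus $\dim\widehat W_{2,k}\leq d_k+2$. The polynomial
$u_1u_2^{k-3}+u_1^{k-3}u_2$ lies in $\widehat W_{2,k}$, with $h=-x^{k-2}$, but
not in $W_{2,k}$. This gives the required bound.

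Let $m=3$. Replacing $\zeta(u)$ by $\zeta(u)+\tau u$ does not change the left
side of \eqref{FS}. So for $\lambda\in M^\vee$ the coefficient of $\tau^i$ in
$\lambda\big(\prod_{a=1}^3(\zeta(u_a)+\tau u_a)\big)$ lies in $\widehat W_3$.
Each of its monomials has exactly $i$ exponents equal to $1$. In weight $k$,
the case $i=1$ gives a subspace of dimension $d_{k-2}+1$, and the case $i=2$
gives one of dimension $1$. Their sum with $W_{3,k}$ is direct. Lemma
\ref{Upper} now yields $\dim W_{3,k}\leq d_k+1$.

In particular $W_3$ contains no nonzero polynomial, since the residue of
$\varepsilon_3(\lambda)$ determines $\lambda$. Let $m\geq4$. An element of
$W_m$ with zero residue at $u_m=0$ is a polynomial, by symmetry. Its
coefficients with respect to $u_4,\ldots,u_m$ are polynomials in $W_3$, so it
vanishes. The residue map $W_m\to W_{m-1}$ is therefore injective, and the
surjectivity of $\varepsilon_m$ follows from that of $\varepsilon_{m-1}$.
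\end{proof}

\section{Solution of the Flop Equation}\label{Solve}

\subsection{Contraction Operators}

Put $y=x_1+x_2$. For $j=2i+1\geq1$, the function $(x_1^j+x_2^j)/y$ is a
polynomial in $y$ and $x_1x_2$. Its degree in $x_1x_2$ is $i$, with leading
coefficient $(-1)^ij$. For $j=-1$ the function is $1/(x_1x_2)$. These functions
thus form a basis of $V_2$ over $\Q[y]$. Consequently, for $n\geq2$, every
$f\in V_n$ has a unique finite expansion
\begin{equation}\label{Expand}
f(x_1,x_2,s)=\sum_{j\in J\cup\{1\}}(x_1^j+x_2^j)\,f_j(x_1+x_2;s).
\end{equation}
Each $f_j(y;s)$ is a polynomial divided by $y\prod s_i$, and is symmetric in
$s$.

\begin{lem}\label{Sym}
We have $f\in\Sol_n$ if and only if, for every $j\in J$, the function $f_j$ is
symmetric in all of its $n-1$ variables.
\end{lem}

\begin{proof}
There is nothing to prove for $n=2$. Let $n\geq3$, write
$\Delta_yF(t)=F(t)-F(t-y)$, and set
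$$F_{12}(t)=\sum_jf_j(y_1;y_2,s)\,t^j,\qquad
F_{21}(t)=\sum_jf_j(y_2;y_1,s)\,t^j.$$
These are odd in $t$, so $f(t,y_1-t,y_2,s)=\Delta_{y_1}F_{12}$ and
$f(t,y_2-t,y_1,s)=\Delta_{y_2}F_{21}$. The other two terms of \eqref{Flop} are
translates of these, and the equation takes the form
$$\Delta_{y_1}\Delta_{y_2}(F_{12}-F_{21})=0.$$
An odd Laurent polynomial in $t$ is killed by $\Delta_{y_1}\Delta_{y_2}$
exactly when it is a multiple of $t$.
\end{proof}

For $f\in\Sol_n$, $n\geq2$ and $j\in J$ we define the \emph{contraction}
$D_jf=f_j\in V_{n-1}$. For example, $D_{-1}f$ is the residue of $f$ at $x_1=0$.

\begin{prop}\label{Quad}
The operators $D_j$ map $\Sol_n$ to $\Sol_{n-1}$. For $f\in\Sol_n$ with
$n\geq3$,
$$\sum_{i,j\in J}(D_jD_if)\,u_1^iu_2^j\in\Sol_{n-2}\otimes W_2.$$
In particular the $D_j$ commute.
\end{prop}

\begin{proof}
The first statement is trivial for $n=2$, so let $n\geq3$. We work over the
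field $K=\Q(c,s)$, where $s=(x_4,\ldots,x_n)$, and restrict $f$ to the affine
plane $x_1+x_2+x_3=c$. Expand each $D_if$ as in \eqref{Expand}, and put
$$g(u,v)=\sum_{i,j\in J}g_{ij}u^iv^j,\quad g_{ij}=(D_if)_j(c;s),\qquad
o(u)=c\sum_{i\in J}(D_if)_1(c;s)\,u^i.$$
The function $f^\circ=f-o(x_1)-o(x_2)-o(x_3)$ is symmetric in $x_1,x_2,x_3$.
Applying \eqref{Expand} twice, we find
\begin{multline}\label{Twice}
f^\circ=g(x_1,x_3)+g(x_2,x_3)\\
+g(x_1,x_1+x_2)+g(x_2,x_1+x_2)+\rho(x_3)
\end{multline}
for some rational function $\rho$ over $K$.

We first show that $g$ is symmetric. Consider
$$S(t,y)=f^\circ(t,y-t,c-y)+f^\circ(t-y,c-t,y).$$
This is the sum of $f^\circ$ over the two triangles of a square, in barycentric
coordinates. The symmetries of the square are used in a similar way for
valuations on lattice polygons in \cite{FLR}. Since $f^\circ$ is symmetric,
$S(t,y)=S(y,t)$. By \eqref{Twice} and the oddness of $g$,
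$$S(t,y)=\sum_{i,j\in J}g_{ij}\,q_i(t)q_j(y)+\rho(y)+\rho(c-y),$$
where $q_i(t)=t^i+(c-t)^i$. The derivatives $q_i'$ for $i\in J$ are linearly
independent over $K$. Applying $\del_t\del_y$ therefore gives $g_{ij}=g_{ji}$.

Next we show that $g$ satisfies \eqref{Three}. Let
$$E(x_1,x_2)=g(x_1,x_1+x_2)+g(x_2,x_1+x_2)-g(x_1,x_2).$$
The residues of $E$ along $x_1=0$, $x_2=0$ and $x_1+x_2=0$ cancel, so $E$ is a
polynomial. By \eqref{Twice},
$$E(x_1,x_2)+\rho(x_3)=f^\circ-\sum_{a<b\leq3}g(x_a,x_b),$$
and the right side is symmetric. The operator
$\nabla=(\del_1-\del_2)(\del_2-\del_3)(\del_3-\del_1)$ acts along the plane,
commutes with cyclic permutations, and kills $\rho(x_3)$. So $\nabla E$ is
invariant under cyclic permutations of $x_1,x_2,x_3$.

Now $E$ is even under the point reflection with center $(0,0,c)$, and $\nabla$
has order three. Hence $\nabla E$ is odd under this reflection, and by cyclic
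symmetry also under the reflections with centers $(c,0,0)$ and $(0,c,0)$.
Composing them in pairs, we see that $\nabla E$ has two independent periods. It
is therefore constant and, being odd, zero.

A polynomial killed by $\nabla$ is a sum of polynomials in $x_1$, in $x_2$ and
in $x_1+x_2$. With $(x,y,w)=(x_1,x_2,-x_1-x_2)$, the function $-E$ is the left
side of \eqref{Three}. Averaging over permutations of $x,y,w$ puts it in the
required form. Thus $g\in K\otimes W_2$.

It remains to check that $D_if\in\Sol_{n-1}$ when $n\geq4$. Expand $f$
simultaneously in the pairs $(x_1,x_2)$ and $(x_3,x_4)$, with sums $y$ and
$y'$, and let $s$ now denote $(x_5,\ldots,x_n)$. For $i,j\in J$, computing the
coefficient of $(x_1^i+x_2^i)(x_3^j+x_4^j)$ in both orders gives
$$(D_if)_j(y';y,s)=(D_jf)_i(y;y',s).$$
By the symmetry of $g$ the right side equals $(D_if)_j(y;y',s)$. So $(D_if)_j$
is symmetric in all its variables, and lemma \ref{Sym} applies.
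\end{proof}

For $f\in\Sol_n$ and $0\leq m\leq n-1$ we set
$$\DD^mf=\sum_{j_1,\ldots,j_m\in J}(D_{j_m}\cdots D_{j_1}f)\,
u_1^{j_1}\cdots u_m^{j_m}.$$
By proposition \ref{Quad} this lies in $\Sol_{n-m}\otimes W_m$. The map $\DD^m$
preserves the total degree in the $x$ and $u$ variables.

\subsection{Proof of the Main Theorem}

Let $\Phi_n=\prod_{i=1}^n\varphi(x_i)$, and let $\zeta_j$ be the coefficient of
$u^j$ in $\zeta(u)$. The series $\varphi(y)(\zeta(z)-\zeta(y+z))$ is regular at
$y=0$, so in \eqref{Add} it contributes only to the term $j=1$ of
\eqref{Expand}. Hence $(\Phi_n)_j=\zeta_j\Phi_{n-1}$ for $j\in J$. By lemma
\ref{Sym} the homogeneous parts of $\Phi_n$ lie in $R\otimes\Sol_n$, and
\begin{equation}\label{Eigen}
\DD^m\Phi_n=\zeta(u_1)\cdots\zeta(u_m)\,\Phi_{n-m}.
\end{equation}
Write $p_j=\sum_ix_i^j$. Since $\sigma(z)=z+O(z^5)$, Taylor's formula gives
\begin{multline}\label{Pole}
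\Phi_n=\frac{e^{\kappa p_1}}{z^n}\Big(1+z\sum_i\zeta(x_i)\\
+\frac{z^2}{2}\Big[\Big(\sum_i\zeta(x_i)\Big)^2-\sum_i\wp(x_i)\Big]
+O(z^3)\Big).
\end{multline}

For $r\geq2$ let $N_r\subset\Sol_r$ be the common kernel of the $D_j$. By
\eqref{Expand}, an element of $N_r$ depends on $x_1,x_2$ only through their sum
and has no pole along $x_1=0$. By symmetry it is a polynomial in $p_1$.
Conversely all such polynomials lie in $N_r$, so $N_r=\Q[p_1]$. We also put
$N_1=V_1=p_1^{-1}\Q[p_1]$.

Filter $\Sol_n$ by the subspaces $\Sol_n^m=\ker\DD^{m+1}$ for
$-1\leq m\leq n-2$, and $\Sol_n^{n-1}=\Sol_n$. Thus $\Sol_n^{-1}=0$.

\begin{thm}\label{Graded}
For $0\leq m\leq n-1$ the map $\DD^m$ induces an isomorphism
$$\Sol_n^m/\Sol_n^{m-1}\cong N_{n-m}\otimes W_m.$$
Moreover, $\Sol_n$ is spanned by the homogeneous parts of the series
$\mu(\Phi_n)$, where $\mu:R\to\Q$ is linear.
\end{thm}

\begin{proof}
The map is well defined and injective by construction. Put $r=n-m$ and let
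$\alpha\in N_r\otimes W_m$ be homogeneous. By theorem \ref{Eisenstein} we can
write $\alpha=\sum_ap_1^a\,\varepsilon_m(\lambda_a)$, a finite sum with
$\lambda_a\in M^\vee$. We claim that there is a linear map $\mu:R\to\Q$ with
\begin{equation}\label{Mu}
\mu(G\,\Phi_r)=\sum_a\lambda_a(G)\,p_1^a\qquad\text{for all }G\in M.
\end{equation}

If $r\geq2$, then only $a\geq0$ occurs. Writing $[\kappa^az^{-r}]F\in M$ for a
coefficient of $F\in R$, we set
\begin{equation}\label{MuDef}
\mu(F)=\sum_aa!\,\lambda_a\big([\kappa^az^{-r}]F\big).
\end{equation}
Then \eqref{Mu} follows from the leading term of \eqref{Pole}.

If $r=1$, write $\varphi(x)=\sum_{a\geq-1}B_ax^a$. Then $B_{-1}=1$, while
$B_a=\kappa^a/(a!\,z)+O(1)$ for $a\geq0$. So the $B_a$ are linearly independent
over $M$. We may therefore set $\mu(GB_a)=\lambda_a(G)$ and extend $\mu$
linearly to $R$. This proves the claim.

By \eqref{Eigen} and \eqref{Mu} we have $\DD^m\mu(\Phi_n)=\alpha$. The
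homogeneous part $f$ of $\mu(\Phi_n)$ in the degree of $\alpha$ thus satisfies
$\DD^mf=\alpha$. It lies in $\Sol_n^m$, because the $D_j$ kill $N_r$ when
$r\geq2$. This proves surjectivity. Since every graded piece of the filtration
is spanned by elements of this form, so is $\Sol_n$.
\end{proof}

If $P$ satisfies condition $(4)$ of theorem \ref{Main}, then
$P/(x_1\cdots x_n)\in\Sol_n$ by proposition \ref{Reduce}, and $P$ is elliptic
by theorem \ref{Graded}. This finishes the proof of theorem \ref{Main}.

\section{Relation to Totaro's Theorem}\label{Count}

By theorem \ref{Eisenstein}, the generating series
$w_m=\sum_k\dim W_{m,k}\,t^k$ are
$$w_0=1,\qquad w_1=1+\frac{t^4}{1-t^2},\qquad
w_m=\frac1{(1-t^4)(1-t^6)}\quad(m\geq2).$$
In theorem \ref{Graded}, the space $p_1^a\otimes W_{m,k}$ corresponds to
polynomials $P$ of degree $d=n-m+k+a$. We obtain the following count.

\begin{cor}
The space of elliptic polynomials of degree $d$ in $n$ variables has dimension
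equal to the coefficient of $t^d$ in
$$H_n(t)=w_{n-1}+\frac1{1-t}\sum_{m=0}^{n-1}t^{n-m}w_m.$$
\end{cor}

Modulo $t^{n+1}$ this series equals
$$\frac{1+t/(1-t)^2}{(1-t^4)(1-t^6)}=\frac1{(1-t)(1-t^2)(1-t^3)(1-t^4)}.$$
For $d=n$ we thus recover the Hilbert series of Totaro's polynomial ring, whose
generators have dimensions $1,2,3,4$. Beyond this range the answer depends on
$n$, and it distinguishes cusp forms from Eisenstein series.

This is most visible for $P=c_nf$, with $f$ a symmetric polynomial. When the
fixed points are isolated, $\int_XP(TX)$ is then the sum of the values of $f$
on the tangent weights at the fixed points.

\begin{cor}
Let $n\geq4$ and let $f$ be a homogeneous symmetric polynomial. Then $c_nf$
satisfies the conditions of theorem \ref{Main} if and only if $f$ lies in the
$\Q[p_1]$-module generated by $1$, the power sums $p_3,p_5,p_7,\ldots$, and the
polynomials
$$Q_\lambda=\sum_{k,l\geq4}\lambda(G_kG_l)\,p_{k-1}p_{l-1},$$
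where $\lambda\in M^\vee$ vanishes on $1$ and on every $G_k$.
\end{cor}

\begin{proof}
The listed polynomials and their products with $p_1^a$ are obtained by applying
linear maps to the coefficients of $\kappa^az^{m-n}$ in \eqref{Pole}, for
$m=0,1,2$. So they lie in $\Sol_n$.

Conversely, let $f\in\Sol_n^m$ be a polynomial with $\DD^mf\neq0$. Then
$D_{-1}f=0$, so $\DD^mf=\sum_ap_1^a\varepsilon_m(\lambda_a)$ has no poles in
the $u_i$. For $m\geq1$ this means that $\varepsilon_{m-1}(\lambda_a)=0$ for
all $a$. By theorem \ref{Eisenstein} we must have $m\leq2$, and so $n-m\geq2$.
If $m=1$, the $\lambda_a$ vanish on $1$. If $m=2$, they vanish on $1$ and on
every $G_k$. In each case \eqref{Pole} shows that $\mu(\Phi_n)$, with $\mu$ as
in \eqref{MuDef}, lies in the stated module. Subtracting its appropriate
homogeneous part from $f$ lowers $m$, and we conclude by induction.
\end{proof}

The first nonzero $Q_\lambda$ comes from weight $12$. Here
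$143G_{12}=42G_4G_8+25G_6^2$, and we obtain the invariant class
$$c_n\,(25\,p_3p_7-21\,p_5^2).$$

\section{Appendix}

\begin{lem}\label{Test}
Let $e\geq1$, and let $\Psi$ be a homogeneous symmetric polynomial in $r\geq0$
variables with $e+\deg\Psi\geq r$. If $\int_Zc_1(L)^e\Psi(TZ)=0$ for all toric
pairs $(Z,L)$ of dimension $r$, then $\Psi=0$.
\end{lem}

\begin{proof}
We use induction on $r$, and first show that $\Psi$ is constant. This is clear
for $r=0$. For $r\geq1$ write $\Psi=\sum_j\Psi_j(s_1,\ldots,s_{r-1})s_r^j$. By
polarization, $\int_Zc_1(L_1)\cdots c_1(L_e)\Psi(TZ)=0$ for all equivariant
line bundles $L_1,\ldots,L_e$.

Let $(D,L)$ be a toric pair of dimension $r-1$, and let $a\in\Z$. Embed $D$ in
$Z=\Proj(L^a\oplus\mathcal{O})$ as the section with normal bundle $L^a$. Take
$L_1=\mathcal{O}(D)$, and let the other $L_i$ be the pull-back of $L$. Then
$$\sum_ja^j\int_Dc_1(L)^{e-1+j}\,\Psi_j(TD)=0.$$
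As $a$ is arbitrary, each integral vanishes. By induction $\Psi_j=0$ for
$j\geq1$. So $\Psi$ does not involve $s_r$ and, being symmetric, is constant.

If this constant is nonzero, then $e\geq r$. Let $T$ act trivially on
$\Proj^r$, and let $L$ be $\mathcal{O}(1)$ twisted by a character of weight
$u\neq0$. Then $\int c_1(L)^e=\binom er u^{e-r}\neq0$, a contradiction.
\end{proof}

The next lemma is closely related to the vanishing of the top cohomology of
$SL_3(\Z)$ with coefficients in odd symmetric powers; compare \cite{BHHM}. We
give a direct proof. The analogous statement in two variables is false, because
of the period polynomials of cusp forms.

\begin{lem}\label{Dyadic}
Let $F\in\Q[x,y,s]$ be symmetric and even in each variable. Suppose that
$$wF(x,y,s)+xF(y,w,s)+yF(w,x,s)=0$$
for $w=-x-y$. Then $F$ is constant.
\end{lem}

\begin{proof}
We may assume that $F$ has integer coefficients. Let $\gamma$ be the
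substitution $x\mapsto x+y$, and $\gamma'$ the substitution $s\mapsto s+y$. We
prove by induction on $j$ that $2^j$ divides $\gamma F-F$ and the three partial
derivatives of $F$. This implies the lemma, and it is trivial for $j=0$.

Assume the statement for $j$. Let $A=\F_2[x^2,y^2,s^2]$. This ring is preserved
by $\gamma$ and $\gamma'$, its elements have zero derivatives, and
$\F_2[x,y,s]$ is free over $A$ on the squarefree monomials. Since $F$ is even
in each variable, reduction modulo $2$ gives
$$2^{-j}\del_xF\equiv xa,\qquad 2^{-j}\del_yF\equiv yb,\qquad
2^{-j}\del_sF\equiv se$$
with $a,b,e\in A$. A permutation of the variables permutes $a,b,e$ accordingly.

Let $\delta$ and $\delta'$ be the reductions of $2^{-j}(\gamma F-F)$ and
$2^{-j}(\gamma'F-F)$. Substituting $w=-x-y$ in the hypothesis gives
$$x\,\delta(x,y,s)+y\,\delta(y,x,s)=0.$$
So $\delta=y\nu$, with $\nu$ symmetric in $x$ and $y$. Only even powers of $s$
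occur in $\delta$, so $\nu=\nu_0+x\nu_1+y\nu_2+xy\nu_3$ with $\nu_i\in A$.
Differentiating $\delta$ with respect to $x$, $y$ and $s$, we get
\begin{align*}
y\nu_1+y^2\nu_3&=(x+y)\,\gamma a+xa,\\
\nu_0+x\nu_1&=(x+y)\,\gamma a+y\,\gamma b+yb,\\
0&=s\,(\gamma e+e).
\end{align*}
Comparing coefficients over $A$ yields $\nu_0=\nu_3=0$, $\nu_1=a$, and
$$\gamma a=a,\qquad \gamma b=a+b,\qquad \gamma e=e.$$
The symmetry of $\nu$ gives $\nu_2=b$. Hence $\delta=xya+y^2b$. Exchanging $x$
and $s$, we also have $\delta'=sye+y^2b$, $\gamma'a=a$ and $\gamma'b=b+e$.

The substitutions $\gamma$ and $\gamma'$ commute, so
$(\gamma'-1)\delta=(\gamma-1)\delta'$. This reads $y^2e=y^2a$. Thus $a=e$, and
by symmetry $a=b$. But then $a=\gamma a=\gamma b=a+b=0$. So $a$, $b$, $e$ and
$\delta$ all vanish, which is the statement for $j+1$.
\end{proof}

\end{document}
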